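# Exact energy asymptotics and the optimal decay constant for a Stokes fluid coupled to a Kirchhoff plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalos and Bucci proved that strong solutions of the Stokes–Kirchhoff plate system with rotational inertia $\rho>0$ decay like $O(1/t)$ in a smooth cavity. We replace this bound by an asymptotic formula for the energy, with a power-saving remainder, valid in Lipschitz cavities. In particular, the semigroup satisfies $\|T(t)A^{-1}\|\sim \rho^{3/2}/(et)$. Thus the rate $1/t$ is optimal, and the best asymptotic constant is independent of the geometry. We also prove that the fluid velocity decays at the faster rate $t^{-3/2}$, characterize strong solutions by their decay, and locate the spectrum near the imaginary axis.

## 1. Introduction

### 1.1 The system

Let $\mathcal O\subset\{x_3<0\}\subset\mathbb R^3$ and $\Omega\subset\mathbb R^2$ be bounded connected Lipschitz domains with $\Omega\times\{0\}\subset\partial\mathcal O$. Identify $\Omega$ with $\Omega\times\{0\}$ and put $S=\partial\mathcal O\setminus\overline\Omega$. For fixed $\rho>0$, consider

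$$
\begin{aligned}
&w_{tt}-\rho\Delta w_{tt}+\Delta^2w=p|_\Omega\ \text{ in }\Omega, && w=\partial_\nu w=0\ \text{ on }\partial\Omega,\\
&u_t-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\mathcal O, && u=w_t\mathbf e_3\ \text{ on }\Omega,\quad u=0\ \text{ on }S .
\end{aligned}
$$

All spaces are complex. We write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products. Let $W$ and $V$ be the mean-zero subspaces of $H_0^2(\Omega)$ and $H^1_0(\Omega)$, with
$$\|w\|_W=\|\Delta w\|_2,\qquad \|v\|_V^2=\|v\|_2^2+\rho\|\nabla v\|_2^2 .$$
The energy space is
$$\mathcal H=\{y=(w,v,u)\in W\times V\times L^2(\mathcal O)^3:\ \operatorname{div}u=0,\ u\cdot\nu=v\text{ on }\Omega,\ u\cdot\nu=0\text{ on }S\},$$
with $\|y\|^2=\|w\|_W^2+\|v\|_V^2+\|u\|_2^2$. The evolution of $(w,w_t,u)$ is a contraction semigroup $T(t)=e^{tA}$ on $\mathcal H$, and $A$ is invertible (Section 2).

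Let $\Lambda$ be the positive self-adjoint operator in $V$ with domain $W$ and $\|\Lambda w\|_V=\|w\|_W$. Its eigenvalues $\omega_j$ are the frequencies of the plate without the fluid, under the mean-zero constraint. Let $\phi_j$ be a corresponding orthonormal basis of $V$. The energy of $y=(w,v,u)$ in the $j$-th plate mode is
$$\varepsilon_j(y)=\omega_j^2|(w,\phi_j)_V|^2+|(v,\phi_j)_V|^2 .$$

### 1.2 Previous results

For $\rho=0$ the system is exponentially stable, by Chueshov and Ryzhkova [CR]; see also [AB2]. For $\rho>0$, well-posedness is due to Avalos and Clark [AC]. The best known decay result is that of Avalos and Bucci [AB]: for sufficiently smooth domains,
$$\|T(t)y\|\le Ct^{-1}\|y\|_{\operatorname{Dom}A}.\tag{1.1}$$
Semigroup theory [BT] then gives $o(1/t)$ for each strong solution, and $O(t^{-m})$ on $\operatorname{Dom}A^m$.

The preprint of [AB] calls the rate sharp but proves only the upper bound. I know of no later lower bound or refinement for this system. The exponential decay theorems of [P] and [BKLM] concern plates with additional thermal or mechanical dissipation.

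### 1.3 New results

Put $\kappa=\rho^{-3/2}$. Constants may depend on $\mathcal O,\Omega,\rho$ and the orders $m,s$.

**Theorem 1 (energy asymptotics).** There is $\delta>0$ such that, for all $y\in\operatorname{Dom}A$ and $t\ge1$,
$$\Big|\,\|T(t)y\|^2-\sum_j e^{-2\kappa t/\omega_j}\varepsilon_j(y)\Big|\le Ct^{-2-\delta}\|Ay\|^2 .$$
More generally, if $m\ge0$ is an integer, $m\le s\le m+1$ and $y\in\operatorname{Dom}(-A)^s$, then
$$\Big|\,\|T(t)y\|^2-\sum_j \omega_j^{-2m}e^{-2\kappa t/\omega_j}\varepsilon_j(A^my)\Big|\le Ct^{-2s-\delta}\|(-A)^sy\|^2 .\tag{1.2}$$

**Theorem 2 (optimal rate and constant).** For every integer $m\ge1$,
$$\|T(t)A^{-m}\|=\Big(\frac{m\rho^{3/2}}{e\,t}\Big)^m\big(1+O(t^{-\delta})\big)\qquad(t\to\infty).$$
The best constant in (1.1) at time $t$, for the graph norm, tends to $\rho^{3/2}/e$. Moreover $\|T(t)\|=1$ for all $t\geq 0$. For every positive function $r(t)=o(1/t)$ there is $y\in\operatorname{Dom}A$ with $\limsup_{t\to\infty}\|T(t)y\|/r(t)=\infty$.

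**Theorem 3.**

(a) *Faster decay of the fluid.* For each integer $m\ge0$ and $y\in\operatorname{Dom}A^m$, the fluid component of $T(t)y$ satisfies
$$\|u(t)\|_2\le Ct^{-m-1/2}\|A^my\|\qquad(t\ge1).$$

(b) *Decay characterizes regularity.* Let $m\ge1$ be an integer and $y\in\mathcal H$. Then $\int_0^\infty t^{2m-1}\|T(t)y\|^2dt<\infty$ if and only if $T(\tau)y\in\operatorname{Dom}A^m$ for some, equivalently every, $\tau>0$.

(c) *Spectrum.* For each $L>0$, the strip $-L\le\operatorname{Re}\lambda<0$ contains infinitely many eigenvalues of $A$. As $|\operatorname{Im}\lambda|\to\infty$ they satisfy
$$\operatorname{Re}\lambda=-\kappa|\operatorname{Im}\lambda|^{-1}+O_L\big(|\operatorname{Im}\lambda|^{-1-\delta}\big).$$
Also $\limsup_{|\beta|\to\infty}|\beta|^{-1}\|(i\beta-A)^{-1}\|=\rho^{3/2}$.

The exponent $\delta$ given by the proof depends on the geometry and is not optimized.

We first show that a plate oscillation of frequency $\omega$ has spatial frequency close to $\sqrt\rho\,\omega$ and does not concentrate at the edge of the plate. Its viscous dissipation can therefore be computed in a half-space. A time-frequency decomposition then turns this into an approximate scalar differential equation for the energy at each frequency. The use of the stationary Stokes extension as a multiplier comes from [CR, AB].

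## 2. Preliminaries

Functions on $\Omega$ are extended by zero, and the spatial Fourier transform is unitary. We write $P=1-\rho\Delta$ and $\langle r\rangle=(1+r^2)^{1/2}$.

Let $L^2_\sigma$ and $H^1_{0,\sigma}$ be the usual solenoidal spaces on $\mathcal O$. Let $\mathbb P$ be the Helmholtz projection and $A_S$ the positive Dirichlet Stokes operator.

For $v\in V$, let $Ev$ minimize $\|\nabla\psi\|_2$ among solenoidal $\psi\in H^1(\mathcal O)^3$ with trace $v\mathbf e_3$ on $\Omega$ and zero on $S$. This is the stationary Stokes solution. Thus $(\nabla Ev,\nabla\zeta)=0$ for $\zeta\in H^1_{0,\sigma}$, and
$$\|Ev\|_{H^1}\le C\|v\|_{H^{1/2}(\partial\mathcal O)}\le C\|v\|_2^{1/2}\|v\|_V^{1/2}.\tag{2.1}$$

Besides textbook facts, we use the following published results.

* **(F1)** In a bounded Lipschitz domain, the stationary Stokes solution with zero-flux boundary data $g$ has $H^{1/2}$ norm at most $C\|g\|_{L^2(\partial\mathcal O)}$ ([FKV, BS]; see [MW] for arbitrary topology). In particular $\|Ev\|_{H^{1/4}}\le C\|v\|_2$.
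* **(F2)** For $0\le s<1/2$, $\mathbb P$ is bounded on $H^s(\mathcal O)^3$, and $\operatorname{Dom}A_S^{s/2}=H^s\cap L^2_\sigma$ [MM]. Together with (F1), this gives $\|A_S^{1/8}\mathbb PEv\|_2\le C\|v\|_2$.
* **(F3)** $\Omega$ has an exhaustion by smooth domains $\Omega^i$ for which one real field $X\in C_c^\infty(\mathbb R^2)^2$ satisfies $X\cdot\nu\ge c>0$ on every $\partial\Omega^i$ (Nečas; see [V, Theorem 1.12]).
* **(F4)** For a bounded Hilbert space semigroup whose generator has no spectrum on $i\mathbb R$, the bound $\|(i\beta-A)^{-1}\|=O(|\beta|)$ implies $\|T(t)A^{-1}\|=O(1/t)$ [BT]. A uniformly bounded resolvent on $i\mathbb R$ implies exponential stability [Pr].

### The generator

Let $\mathcal V=\{(\phi,\psi):\phi\in W,\ \psi-E\phi\in H^1_{0,\sigma}\}$. A triple $(w,v,u)\in W\times V\times L^2$ lies in $\mathcal H$ exactly when $u-Ev\in L^2_\sigma$. Hence $W\times\mathcal V$ is dense in $\mathcal H$.

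We say that $y=(w,v,u)\in\operatorname{Dom}A$, with $Ay=(v,\dot v,\dot u)\in\mathcal H$, if $(v,u)\in\mathcal V$ and
$$(\dot v,\phi)_V+(\dot u,\psi)+(w,\phi)_W+(\nabla u,\nabla\psi)=0\qquad\text{for all }(\phi,\psi)\in\mathcal V.\tag{2.2}$$
Taking $(\phi,\psi)=(v,u)$ gives
$$\mathcal D(y):=-\operatorname{Re}(Ay,y)_{\mathcal H}=\|\nabla u\|_2^2 .\tag{2.3}$$

Let $\Pi y=(w,v)$ and $\Pi_fy=u$. Let $A_0(w,v)=(v,-\Lambda^2w)$ be the skew-adjoint plate generator on $W\times V$. Taking $\psi=E\phi$ in (2.2) shows that $w\in\operatorname{Dom}\Lambda^2$ and
$$\Pi Ay=A_0\Pi y+(0,g),\qquad (g,\phi)_V=-(\dot u,E\phi)-(\nabla u,\nabla E\phi).\tag{2.4}$$
By (2.1) and (F1),
$$|(g,\phi)_V|\le C\|\dot u\|_2\|\phi\|_2+C\|\nabla u\|_2\|\phi\|_2^{1/2}\|\phi\|_V^{1/2}.\tag{2.5}$$

Given $(v,\dot v,\dot u)\in\mathcal H$, equation (2.2) has a unique solution: $u=Ev-A_S^{-1}\mathbb P\dot u$, with $w$ then determined by (2.4). So $A^{-1}$ is bounded from $\mathcal H$ into $\operatorname{Dom}\Lambda^2\times W\times H^1(\mathcal O)^3$, and it is compact on $\mathcal H$. By the Lumer–Phillips theorem, $A$ generates a contraction semigroup.

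If $Ay=i\beta y$ with real $\beta\neq0$, then (2.3) gives $u=0$, hence $v=0$ and $w=0$. Thus $A$ has no spectrum on $i\mathbb R$.

In the setting of [AB], integration by parts and the identity $\partial_3u^3|_\Omega=0$ show that their generator is a restriction of $A$. Since both are generators, they coincide.

## 3. Spatial frequencies of plate oscillations

**Lemma 4.** Let $\omega\ge1$, $k=\sqrt\rho\,\omega$ and $v\in\operatorname{Dom}\Lambda^2$. Put
$$F=(\Lambda^2-\omega^2)v,\qquad M=\|v\|_V+\omega^{-1}\|F\|_V,\qquad q=(\Delta+k^2)v .$$
Then
$$\|\Delta v\|_2\le\omega M,\qquad \|q\|_{H^{1/4}(\mathbb R^2)}\le C\omega M,\qquad \|v\|_2\le C\omega^{-1}M.\tag{3.1}$$

*Proof.* The first bound follows from $\|v\|_W^2=\omega^2\|v\|_V^2+(F,v)_V$. The third follows from the first two, since $k^2v=q-\Delta v$. It remains to prove the second.

We first replace $\Omega$ by a smooth domain $\Omega^i$ from (F3). The constants will depend only on $\rho$, the field $X$ and its transversality constant, the diameter of $\Omega$, and a fixed bump function of integral one supported in all the $\Omega^i$.

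*Step 1: a Rellich identity.* For some constant $c_1$,
$$\Delta^2v=\omega^2Pv+PF+c_1 .\tag{3.2}$$
Testing with the bump function gives $|c_1|\le C\omega^2M$. The right side lies in $H^{-1}$, so $v\in H^3$ and $X\cdot\nabla v\in H^2\cap H_0^1$.

On the boundary, $\partial_\nu(X\cdot\nabla v)=(X\cdot\nu)\Delta v$. Integration by parts therefore gives
$$\operatorname{Re}\langle\Delta^2v,X\cdot\nabla v\rangle=-\tfrac12\int_{\partial\Omega^i}(X\cdot\nu)|\Delta v|^2+O(\|\Delta v\|_2^2).$$
Since $v$ and $\nabla v$ vanish on the boundary, $\operatorname{Re}\langle Pv,X\cdot\nabla v\rangle=O(\|v\|_V^2)$. The last two terms of (3.2) contribute $O(\omega^2M^2)$. Hence
$$\|q\|_{L^2(\partial\Omega^i)}=\|\Delta v\|_{L^2(\partial\Omega^i)}\le C\omega M.\tag{3.3}$$

*Step 2: duality.* Let $f\in L^2(\mathbb R^2)$, and write $\|f\|_{-1}$ for its $H^{-1}(\mathbb R^2)$ norm. Let $\phi\in V$ solve $(\chi,\phi)_V=(\chi,f)$ for all $\chi\in V$. Then $\|\phi\|_V\le C\|f\|_{-1}$, and $P\phi=f+c_2$ with $|c_2|\le C\|f\|_{-1}$. In particular $\phi\in H^2$ and $\|\Delta\phi\|_2\le C\|f\|_2$. The classical Rellich identity gives
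$$\int_{\partial\Omega^i}(X\cdot\nu)|\partial_\nu\phi|^2=2\operatorname{Re}(\Delta\phi,X\cdot\nabla\phi)+O(\|\nabla\phi\|_2^2)\le C\|f\|_2\|f\|_{-1}.$$

By (3.2), $Pq=\Delta v-\rho PF-\rho c_1$. Both $q$ and $\phi$ have mean zero, so Green's formula yields
$$(q,f)=(q,P\phi)=-(\nabla v,\nabla\phi)-\rho(F,\phi)_V-\rho\int_{\partial\Omega^i}q\,\overline{\partial_\nu\phi}.$$
With (3.3), we obtain $|(q,f)|\le C\omega M\|f\|_2^{1/2}\|f\|_{-1}^{1/2}$. Choosing $\hat f=1_{\{|\xi|>r\}}\hat q$ gives
$$\int_{|\xi|>r}|\hat q|^2\le C\omega^2M^2\langle r\rangle^{-1}\qquad(r\ge0).$$
Summing over dyadic shells proves the $H^{1/4}$ bound, uniformly in $i$.

*Step 3: passage to $\Omega$.* Now let $v$ be given on $\Omega$. The form
$$B(\chi,\phi)=(\chi,\phi)_W-(\omega^2+\mathrm i\omega)(\chi,\phi)_V$$
satisfies $\|\phi\|_W^2\le(1+\omega)|B(\phi,\phi)|$. The spaces $W^i$ associated with $\Omega^i$ have dense union in $W$. By the Lax–Milgram theorem and Céa's lemma, there are $v_i\in W^i$ with $B(v_i-v,\phi)=0$ for all $\phi\in W^i$, and $v_i\to v$ in $W$. For such $\phi$,
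$$(v_i,\phi)_W-\omega^2(v_i,\phi)_V=(F+\mathrm i\omega(v_i-v),\phi)_V .$$
Apply the smooth case to $v_i$. Its forcing is the orthogonal projection of $F+\mathrm i\omega(v_i-v)$ onto the space $V^i$ associated with $\Omega^i$. Since $(\Delta+k^2)v_i\to q$ in $L^2(\mathbb R^2)$, Fatou's lemma finishes the proof. ∎

For integers $j\ge1$, put $Q_j=1_{[j,j+1)}(\Lambda)$. Lemma 4 with $\omega=j$ gives
$$\|Q_j\phi\|_2\le Cj^{-1}\|Q_j\phi\|_V\qquad(\phi\in V).\tag{3.4}$$

## 4. The dissipation produced by a plate oscillation

**Proposition 5.** There is $\delta\in(0,1/14]$ with the following property. If $v\in W$, $\omega\ge1$ and $M=\|v\|_V+\|(\Lambda-\omega)v\|_V$, then
$$\Big|\,\|\nabla Ev\|_2^2-\frac{2\kappa}{\omega}\|v\|_V^2\Big|\le C\omega^{-1-\delta}M^2 .$$

*Proof.* We may assume that $\omega$ is large. The part $v'=1_{(2\omega,\infty)}(\Lambda)v$ satisfies $\|v'\|_V+\|\nabla Ev'\|_2\le CM/\omega$. Once the estimate is known for $v-v'$, adding $v'$ changes its left side by $O(\omega^{-3/2}M^2)$.

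So assume $v'=0$. Then $\|(\Lambda^2-\omega^2)v\|_V\le3\omega M$, and (3.1) holds up to constants with the present $M$. We keep the notation $k,q$. Since $v\in H_0^2(\Omega)$, we have $\hat q=(k^2-|\xi|^2)\hat v$.

*Step 1: the half-space solution.* Write points of the lower half-space as $(x,-z)$, with $x\in\mathbb R^2$ and $z>0$. Define
$$\hat U(\xi,z)=\big(i\xi z,\ 1+|\xi|z\big)e^{-|\xi|z}\hat v(\xi).$$
This is a solenoidal $H^1$ field with trace $v\mathbf e_3$. It solves the stationary Stokes system with pressure $\hat p=-2|\xi|e^{-|\xi|z}\hat v$. Hence it minimizes the Dirichlet integral among solenoidal fields on the half-space with this trace. Direct calculation gives
$$\|\nabla U\|_2^2=\int|\xi||\hat v|^2d\xi\int_0^\infty(2+4s^2)e^{-2s}ds=2\int|\xi||\hat v|^2d\xi .$$
By (3.1) and the inequality $|\xi|/(k+|\xi|)\le(|\xi|/k)^{1/4}$,
$$\Big|\int\Big(|\xi|-\frac{|\xi|^2}k\Big)|\hat v|^2\Big|\le\int\frac{|\xi|\,|\hat q|\,|\hat v|}{k(k+|\xi|)}\le Ck^{-5/4}M^2 .$$
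Also $\rho\|\nabla v\|_2^2=\|v\|_V^2+O(k^{-2}M^2)$ and $1/(\rho k)=\kappa/\omega$. Therefore
$$\|\nabla U\|_2^2=\frac{2\kappa}\omega\|v\|_V^2+O(k^{-5/4}M^2).\tag{4.1}$$

*Step 2: non-concentration at the edge.* Put
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_r=\{x\in\Omega:d(x)\le r\},\qquad G=(\nabla v,k^{-1}\Delta v).$$
We claim that there are $c,\alpha>0$ such that
$$\|G\|_{L^2(\Omega_{r_k})}\le Ck^{-\alpha}M,\qquad r_k=ck^{-1}\log k.\tag{4.2}$$
The function $G$ vanishes outside $\Omega$, and $\|G\|_2\le CM$. For $|\xi|>2k$ we have $|\hat G|\le Ck^{-1}|\hat q|$, so
$$\|\hat G\|_{L^2(|\xi|>2k)}\le Ck^{-1/4}M .$$

Since $\Omega$ is Lipschitz, a boundary strip is covered by finitely many patches with the following property. Each patch has a unit vector $\mathbf n$ such that $x+s\mathbf n\notin\overline\Omega$ whenever $x\in\Omega$ is in the patch and $C_1d(x)\le s\le r_0$.

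Fix a patch, and let $\tau G(x)=G(x+\mathbf n/(16k))$. Expand
$$I=\sum_{j=0}^{2N}\binom{2N}j\tau^j(I-\tau)^{2N-j},\qquad N=\Big\lfloor\frac{\log k}{4\log18}\Big\rfloor .$$
The terms with $j\ge N$ involve only the shifts $\tau^l$ with $N\le l\le2N$. Applied to $G$, they vanish on the part of the patch where $d\le N/(16C_1k)$.

The sum of the other terms is a Fourier multiplier. Its modulus is at most $4^N8^{-N}$ for $|\xi|\le2k$, and at most $9^N$ everywhere. So the $L^2$ norm of $G$ on that part of the patch is at most
$$C(2^{-N}+9^Nk^{-1/4})M\le C2^{-N}M .$$
Summing over patches proves (4.2).

*Step 3: the field $U$ near the edge.* There is $c_0>0$ such that
$$\{(x,-z):x\in\Omega,\ 0<z\le2c_0d(x)\}\subset\mathcal O.\tag{4.3}$$
Indeed, near $(x,0)$ the boundary is a Lipschitz graph. It contains a flat disc centered at $(x,0)$ of radius comparable to $d(x)$. The projection of this disc onto the base plane of the graph contains a concentric disc of comparable radius. Hence a ball about $(x,0)$ of radius comparable to $d(x)$ meets $\partial\mathcal O$ only in the flat disc, and its lower half lies in $\mathcal O$.

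Put $J(z)=\|U(\cdot,z)\|_{L^2(\Omega_{z/c_0})}$. Plancherel's theorem gives $\|U(\cdot,z)-v\mathbf e_3\|_2\le Cz\|\nabla v\|_2$. Hardy's inequality gives $\|v\|_{L^2(\Omega_r)}\le Cr\|\nabla v\|_2$. Thus
$$J(z)\le CzM.\tag{4.4}$$

For a second bound, compare $U$ with the local expression
$$Z=e^{-kz}\big(z\nabla v,\ -(1+kz)k^{-2}\Delta v\big).$$
Set $r=|\xi|/k$ and $s=kz$. Up to a unit vector, the horizontal and vertical multipliers of $U-Z$ are
$$rs(e^{-rs}-e^{-s}),\qquad (1+rs)e^{-rs}-r^2(1+s)e^{-s}.$$
Uniformly in $s>0$, these are $O(1+r^2)$, vanish at $r=1$, and have bounded $r$-derivatives on $[1/2,2]$. So they are $O(|1-r^2|)$, which means $|\hat U-\hat Z|\le Ck^{-2}|\hat q|$.

Now use (3.1), the embedding $H^{1/4}(\mathbb R^2)\subset L^{8/3}$, Hölder's inequality and $|\Omega_r|\le Cr$. They give
$$\|(U-Z)(\cdot,z)\|_{L^2(\Omega_{z/c_0})}\le Cz^{1/8}k^{-1}M.$$
Moreover $|Z|\le Ck^{-1}e^{-kz/2}|G|$. If $z\le c_0r_k$, we apply (4.2). Otherwise $e^{-kz/2}\le k^{-cc_0/2}$. After decreasing $\alpha$, and arranging $\alpha\le1/7$, we obtain
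$$J(z)\le Ck^{-1}(z^{1/8}+k^{-\alpha})M.\tag{4.5}$$
Using (4.4) for $z<k^{-1-\alpha}$ and (4.5) otherwise,
$$\int_0^\infty\frac{J(z)^2}{z^2}\,dz\le C\big(k^{-1-\alpha}+k^{-5/4+3\alpha/4}\big)M^2\le Ck^{-1-\alpha}M^2.\tag{4.6}$$

*Step 4: comparison with the cavity.* Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\theta=\chi(z/(c_0d(x)))$ for $x\in\Omega$, and $\theta=0$ otherwise. Then $|\nabla\theta|\le C/z$, and $\nabla\theta$ vanishes unless $x\in\Omega_{z/c_0}$. By (4.6),
$$\big\||\nabla\theta|\,U\big\|_2\le Ck^{-(1+\alpha)/2}M .$$
By (4.3), $\theta U$ is an $H^1$ field on the half-space that vanishes outside $\mathcal O$, and it has the same trace on $\partial\mathcal O$ as $Ev$. Its divergence $\nabla\theta\cdot U$ has mean zero. Bogovskii's theorem [G, §III.3] gives a field in $H^1_0(\mathcal O)^3$ with this divergence and with norm at most $C\|\nabla\theta\cdot U\|_2$. Subtracting it from $\theta U$ gives a competitor for $Ev$.

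Conversely, the zero extension of $Ev$ to the half-space is a competitor for $U$. Thus
$$\|\nabla U\|_2\le\|\nabla Ev\|_2\le\|\nabla U\|_2+Ck^{-(1+\alpha)/2}M .$$
With (4.1), this proves the proposition for $\delta=\alpha/2$. ∎

## 5. The coupled system at high frequency

**Lemma 6.** Let $y=(w,v,u)\in\operatorname{Dom}A$ and $\omega=|\beta|\ge1$. Put
$$f=(f_1,f_2,f_3)=(i\beta-A)y,\qquad K=\|y\|+\|f\| .$$
Then
$$\omega\|u\|_2+\omega\|v\|_2+\|(i\beta-A_0)\Pi y\|\le CK,\tag{5.1}$$
$$\Big|\mathcal D(y)-\frac\kappa\omega\|y\|^2\Big|\le C\omega^{-1-\delta}K^2+C\omega^{-1}\|f_3\|_2^2.\tag{5.2}$$

*Proof.* By (2.3), $\|\nabla u\|_2\le K$. Put $h=(i\beta-A_0)\Pi y=\Pi f+(0,g)$. Since $\dot u=i\beta u-f_3$, (2.5) and the spectral theorem give
$$\|(\Lambda-\omega)v\|_V\le\|h\|\le C(K+\omega\|u\|_2).\tag{5.3}$$

Let $N\ge2$ be an integer, to be fixed below. Until then, constants are independent of $N$. Assume $\omega\ge2N$. Split $v=v_<+v_>$, where $v_<=1_{[0,N)}(\Lambda)v$, and put $Y^2=\|v_<\|_V^2+\|u\|_2^2$.

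By (3.4), $\|v_>\|_2\le C\sum_{j\ge N}j^{-1}\|Q_jv\|_V$. The terms with $|j-\omega|\le N$ contribute at most $CN^{1/2}K/\omega$. For the others, use
$$\|Q_jv\|_V\le\frac{2\|Q_j(\Lambda-\omega)v\|_V}{|j-\omega|},\qquad \frac{\omega}{j|j-\omega|}\le\frac1j+\frac1{|j-\omega|}.$$
The Cauchy–Schwarz inequality and (5.3) then give
$$\omega\|v_>\|_2\le CN^{1/2}K+CN^{-1/2}\omega Y.\tag{5.4}$$

Let $\zeta=u-Ev\in H^1_{0,\sigma}$. Test (2.2) with $\phi=v_<$ and $\psi=u-Ev_>=\zeta+Ev_<$:
$$i\beta\big[Y^2-(u,Ev_>)\big]+(w,v_<)_W+\|\nabla\zeta\|_2^2+(\nabla u,\nabla Ev_<)=(f_2,v_<)_V+(f_3,u-Ev_>).$$
Take imaginary parts, and use (F1) and $\|v_<\|_W\le NY$. This gives
$$\omega Y^2\le C(\omega Y+K)\|v_>\|_2+CNKY .$$
Hence, by (5.4),
$$\omega Y\le C\omega\|v_>\|_2+CNK\le CNK+CN^{-1/2}\omega Y .$$
Fix $N$ large enough to absorb the last term. Then (5.3) and (5.4) give (5.1). For $1\le\omega<2N$, (5.1) is immediate from (5.3).

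We turn to (5.2). Testing (2.2) with $\phi=0$ gives
$$(i\beta+A_S)\zeta=\mathbb Pf_3-i\beta\,\mathbb PEv .$$
For $0\le a\le1$ we have $\|A_S^a(i\beta+A_S)^{-1}\|\le\omega^{a-1}$. Using $a=1/2$ and $a=3/8$, together with (F2) and (5.1),
$$\|\nabla\zeta\|_2\le\omega^{-1/2}\|f_3\|_2+C\omega^{3/8}\|v\|_2\le\omega^{-1/2}\|f_3\|_2+C\omega^{-5/8}K.\tag{5.5}$$
Next, writing $h=(h_1,h_2)$,
$$\beta\big(\|w\|_W^2-\|v\|_V^2\big)=\operatorname{Im}\big[(h_1,w)_W-(h_2,v)_V\big].$$
So (5.1) gives $\|y\|^2=2\|v\|_V^2+O(K^2/\omega)$. Finally, $\mathcal D(y)=\|\nabla Ev\|_2^2+\|\nabla\zeta\|_2^2$, and Proposition 5 applies with $M\le CK$. Together with (5.5), these facts prove (5.2). ∎

Since $\mathcal D(y)\le\|f\|\|y\|$, (5.2) implies
$$(\kappa-C\omega^{-\delta})\|y\|^2\le\omega\|f\|\|y\|+C\|f\|^2 .$$
Therefore
$$\limsup_{|\beta|\to\infty}|\beta|^{-1}\|(i\beta-A)^{-1}\|\le\kappa^{-1}.\tag{5.6}$$
By (F4) and the semigroup property,
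$$\|T(t)A^{-l}\|\le C_lt^{-l}\qquad(t>0,\ l=1,2,\dots).\tag{5.7}$$
In particular $T(t)\to0$ strongly.

For real $\beta$, define the contractions
$$R_\beta=(1+i\beta-A)^{-1},\qquad R^0_\beta=(1+i\beta-A_0)^{-1}.$$

**Proposition 7.** For all $\beta\in\mathbb R$ and $y\in\mathcal H$,
$$\mathcal D(R_\beta y)\le C\langle\beta\rangle^{-1}\|y\|^2,\tag{5.8}$$
$$\|\Pi_fR_\beta y\|_2+\|\Pi R_\beta y-R_\beta^0\Pi y\|\le C\langle\beta\rangle^{-1}\|y\|,\tag{5.9}$$
$$\big|\mathcal D(R_\beta^2y)-\kappa\langle\beta\rangle^{-1}\|R_\beta^2y\|^2\big|\le C\langle\beta\rangle^{-1-\delta}\|y\|^2.\tag{5.10}$$

*Proof.* The case $|\beta|\le2$ is trivial. Let $\omega=|\beta|>2$ and $\|y\|=1$. Apply Lemma 6 to $R_\beta y$, for which $K\le3$. This gives (5.8) and the bound on $\Pi_fR_\beta y$.

Let $g$ correspond to $R_\beta y$ in (2.4). Then
$$\Pi R_\beta y-R^0_\beta\Pi y=R^0_\beta(0,g).$$
For this state, $\|\dot u\|_2\le C$ by (5.1), and $\|\nabla u\|_2\le C\omega^{-1/2}$ by (5.8). So (2.5) and (3.4) give $\|g\|_V\le C$ and $\|Q_jg\|_V\le C(j^{-1}+(j\omega)^{-1/2})$. Consequently
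$$\|R_\beta^0(0,g)\|^2\le\|\langle\Lambda-\omega\rangle^{-1}g\|_V^2\le C\omega^{-2}\|g\|_V^2+C\sum_{j\ge\omega/2}\frac{\|Q_jg\|_V^2}{\langle j-\omega\rangle^2}\le C\omega^{-2}.$$
This proves (5.9).

Finally, apply (5.2) to $R_\beta^2y$. Here $f=R_\beta(y-R_\beta y)$, so $\|f_3\|_2\le C/\omega$ by (5.9). This proves (5.10). ∎

## 6. Proof of Theorem 1

For $n\ge1$,
$$R_\beta^ny=\int_0^\infty e^{-i\beta \tau}\frac{\tau^{n-1}e^{-\tau}}{(n-1)!}T(\tau)y\,d\tau.\tag{6.1}$$
Plancherel's theorem gives
$$\int_{\mathbb R}\|R_\beta^ny\|^2d\beta=c_n\int_0^\infty p_n(\tau)\|T(\tau)y\|^2d\tau.\tag{6.2}$$
Here $c_n=\int_{\mathbb R}\langle\beta\rangle^{-2n}d\beta$, and $p_n$ is the probability density proportional to $\tau^{2n-2}e^{-2\tau}$.

Steps 1–4 prove (1.2) for $s=m$. Let $\eta=A^my$, with $\|\eta\|=1$. Put $n=2m+4$ and
$$R=R_\beta,\qquad \lambda=1+i\beta,\qquad \gamma=\frac\kappa{\langle\beta\rangle},\qquad a(\beta)=\sum_{l=0}^m\|RA^ly\| .$$
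Then $\|a\|_{L^\infty}+\|a\|_{L^2}\le C$, by (6.2) and the boundedness of $A^{-1}$. Define also
$$b_t(r)=r^{-m}e^{-\kappa t/r},\qquad \Phi(t)=\sum_jb_t(\omega_j)^2\varepsilon_j(\eta).$$
By scaling, for $r,t>0$,
$$b_t(r)\le Ct^{-m},\quad |b_t'(r)|\le Ct^{-m-1},\quad \frac{b_t(r)}r\le\frac C{(r+t)^{m+1}},\quad \Phi(t)+t|\Phi'(t)|\le Ct^{-2m}.\tag{6.3}$$
We must show that $\|T(t)y\|^2=\Phi(t)+O(t^{-2m-\delta})$.

*Step 1: rough bounds.* From $\lambda R=I+AR$ we get $\lambda^mR^jy=R^{j-m}(I+AR)^my$. Hence
$$\|R^jy\|\le C\langle\beta\rangle^{-m}a(\beta)\qquad(j\ge m+1).\tag{6.4}$$
By (5.7) and $\|AR\|\le2\langle\beta\rangle$, we have $\|T(t)R^{m+1}\|\le C(1+t/\langle\beta\rangle)^{-m-1}$. Therefore
$$\|T(t)R^jy\|\le C\langle\beta\rangle^{-m}\big(1+t/\langle\beta\rangle\big)^{-m-1}a(\beta)\qquad(j\ge2m+2,\ t\ge0).\tag{6.5}$$

*Step 2: a differential equation at each frequency.* Put $H(t,\beta)=\|T(t)R^ny\|^2$. By (2.3), $\partial_tH=-2\mathcal D(R^2T(t)R^{n-2}y)$. So (5.10) and (6.5) give
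$$|\partial_tH+2\gamma H|\le C\langle\beta\rangle^{-2m-1-\delta}\big(1+t/\langle\beta\rangle\big)^{-2m-2}a(\beta)^2 .$$
Integrate this inequality, using $\int_0^re^{-2\kappa(r-r')}(1+r')^{-2m-2}dr'\le C(1+r)^{-2m-2}$. We obtain
$$|H(t,\beta)-e^{-2\gamma t}H(0,\beta)|\le C\langle\beta\rangle^{-2m-\delta}\big(1+t/\langle\beta\rangle\big)^{-2m-2}a(\beta)^2\le Ct^{-2m-\delta}a(\beta)^2 .$$
Hence
$$\int H(t,\beta)\,d\beta=\int e^{-2\gamma t}\|R^ny\|^2d\beta+O(t^{-2m-\delta}).\tag{6.6}$$

*Step 3: passage to plate modes.* Expanding $R^n\eta=R^{n-m}(\lambda R-I)^my$ and using (6.4) gives
$$\|R^n\eta-\lambda^mR^ny\|\le C\langle\beta\rangle^{-1}.$$
Iterating (5.9) gives $\|R^n\eta\|=\|(R_\beta^0)^n\Pi\eta\|+O(\langle\beta\rangle^{-1})$. By (6.3), it follows that
$$e^{-\gamma t}\|R^ny\|=b_t(\langle\beta\rangle)\|(R_\beta^0)^n\Pi\eta\|+O\big((\langle\beta\rangle+t)^{-m-1}\big).\tag{6.7}$$
The error has $L^2(d\beta)$ norm $O(t^{-m-1/2})$.

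Let $\mu$ be the spectral measure of $-iA_0$ for the vector $\Pi\eta$. It has mass at most one, and $\Phi(t)=\int b_t(|\sigma|)^2d\mu(\sigma)$. By (6.3),
$$|b_t(\langle\beta\rangle)^2-b_t(|\sigma|)^2|\le Ct^{-2m-1}\langle\beta-\sigma\rangle .$$
Therefore the squared $L^2$ norm of the main term in (6.7) is
$$\iint\frac{b_t(\langle\beta\rangle)^2}{\langle\beta-\sigma\rangle^{2n}}\,d\beta\,d\mu(\sigma)=c_n\Phi(t)+O(t^{-2m-1}).$$
Combining this with (6.2), (6.6) and (6.7), we find, for $t\geq1$,
$$\Psi(t):=\int_0^\infty p_n(\tau)\|T(t+\tau)y\|^2d\tau=\Phi(t)+O(t^{-2m-\delta}).$$

*Step 4: removing the average.* The energy is nonincreasing, so for $t\ge4$,
$$\Psi(t)\le\|T(t)y\|^2\le\Psi(t-\sqrt t)+Ce^{-\sqrt t}.$$
By (6.3), $\Phi(t-\sqrt t)=\Phi(t)+O(t^{-2m-1/2})$. This proves (1.2) for $s=m$, the range $1\le t\le4$ being trivial.

*Step 5: the case $s=m+1$.* Now let $\eta=A^my\in\operatorname{Dom}A$, with $\|A\eta\|=1$. Write $\Pi A\eta=A_0\Pi\eta+(0,g)$, as in (2.4).

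If $\phi$ has $\Lambda$-spectrum in $[N,\infty)$, with $N\ge1$, then (3.4) gives $\|\phi\|_2\le CN^{-1/2}\|\phi\|_V$. So (2.5) yields $\|g\|_V\le C$ and $\|1_{[N,\infty)}(\Lambda)g\|_V\le CN^{-1/4}$. Hence $\|\Lambda^{1/8}g\|_V\le C$, and
$$\big\|\Lambda^{-m-1}e^{-\kappa t\Lambda^{-1}}g\big\|_V\le Ct^{-m-9/8}.$$
It follows that
$$\sum_j\omega_j^{-2m-2}e^{-2\kappa t/\omega_j}\varepsilon_j(A\eta)=\sum_j\omega_j^{-2m}e^{-2\kappa t/\omega_j}\varepsilon_j(\eta)+O(t^{-2m-2-1/8}).$$
Steps 1–4, with $m+1$ in place of $m$, now give (1.2) for $s=m+1$.

*Step 6: interpolation.* The expression inside the absolute value in (1.2) is a Hermitian form in $y$. We have bounded it on $\operatorname{Dom}A^m$ and on $\operatorname{Dom}A^{m+1}$. Since $-A$ is invertible and maximal accretive,
$$[\operatorname{Dom}A^m,\operatorname{Dom}A^{m+1}]_{s-m}=\operatorname{Dom}(-A)^s;$$
see [L, Chapter 4]. Interpolating the two bounds completes the proof. ∎

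## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

We always have $\sum_j\varepsilon_j(\eta)\le\|\eta\|^2$. The unit vector $\eta_j=(\phi_j/\omega_j,0,0)\in\mathcal H$ has all its energy in mode $j$. So (1.2) gives
$$\|T(t)A^{-m}\|^2=\sup_jb_t(\omega_j)^2+O(t^{-2m-\delta}).\tag{7.1}$$
The maximum of $b_t$ on $(0,\infty)$ is $(m/(e\kappa t))^m$, attained at $r=\kappa t/m$.

Every large $\omega$ lies within a bounded distance of some $\omega_j$. To see this, fix $0\ne\chi\in C_c^\infty(\Omega)$, and put $v=\partial_1(\chi e^{ikx_1})$ with $k=\sqrt\rho\,\omega$. Then $v$ has mean zero, $\|v\|_V\ge ck^2$, and
$$\|(\Lambda^2-\omega^2)v\|_V\le C\|\Delta(\Delta+k^2)v-\omega^2v\|_{H^{-1}}\le Ck^3 .$$
Thus $|\omega_j^2-\omega^2|\le C\omega$ for some $j$.

Take $\omega=\kappa t/m$. Then (6.3) and (7.1) give the stated asymptotics of $\|T(t)A^{-m}\|$.

Since $A^{-1}$ is compact, $A^{-1}\eta_j\to0$. So the nearly extremal vectors $A^{-1}\eta_j$ have graph norm tending to one, and the graph norm gives the same limiting constant.

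If $\|T(t_0)\|<1$ for some $t_0$, the semigroup would decay exponentially, contradicting the asymptotics. Finally, $\|T(t)A^{-1}\|/r(t)\to\infty$, so the uniform boundedness principle gives the last assertion. ∎

### Proof of Theorem 3(a)

Use the notation of Section 6, with $\|A^my\|=1$. By (5.9) and (6.5),
$$\|\Pi_fR_\beta^nT(t)y\|_2\le C(\langle\beta\rangle+t)^{-m-1}a(\beta).$$
Apply Fourier inversion at $\tau=1$ to the fluid component of (6.1), with $T(t)y$ in place of $y$. By the Cauchy–Schwarz inequality,
$$\|u(t+1)\|_2\le C\int(\langle\beta\rangle+t)^{-m-1}a(\beta)\,d\beta\le C(1+t)^{-m-1/2}.\qquad∎$$

### Proof of Theorem 3(b)

Suppose $T(\tau)y\in\operatorname{Dom}A^m$ for some $\tau$. Apply (1.2) with $s=m$ to this vector. The remainder is integrable against $t^{2m-1}$ on $[1,\infty)$. So is the main term, since $\int_0^\infty t^{2m-1}\omega^{-2m}e^{-2\kappa t/\omega}dt$ is finite and independent of $\omega$.

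Conversely, strong stability, (2.3) and (5.8) give, for every $\eta\in\mathcal H$,
$$\|R_\beta\eta\|^2=2\int_0^\infty\mathcal D(R_\beta T(t)\eta)\,dt\le C\langle\beta\rangle^{-1}\int_0^\infty\|T(t)\eta\|^2dt .$$
Iterating this $2m$ times yields
$$\langle\beta\rangle^{2m}\|R_\beta^{2m+1}y\|^2\le C\int_0^\infty t^{2m-1}\|R_\beta T(t)y\|^2dt .$$
Integrate in $\beta$ and use (6.2):
$$\int\langle\beta\rangle^{2m}\|R_\beta^{2m+1}y\|^2d\beta\le C\int_0^\infty t^{2m-1}\|T(t)y\|^2dt .$$
If the right side is finite, then (6.1) shows that $T(\cdot)y\in H^m_{\rm loc}((0,\infty);\mathcal H)$. Hence $T(\tau)y=A^{-m}\partial_\tau^mT(\tau)y\in\operatorname{Dom}A^m$ for almost every $\tau>0$. Since $\operatorname{Dom}A^m$ is invariant under the semigroup, this holds for every $\tau>0$. ∎

### Proof of Theorem 3(c)

Let $Ay=(-\gamma+i\beta)y$ with $\|y\|=1$. Then $\mathcal D(y)=\gamma$ and $R_\beta y=y/(1+\gamma)$. By (5.10),
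$$|\gamma-\kappa\langle\beta\rangle^{-1}|\le C(1+\gamma)^4\langle\beta\rangle^{-1-\delta}.$$
This gives the asymptotic formula in every strip. It also shows that it suffices to find infinitely many eigenvalues for $L=1$.

Suppose there are only finitely many. The resolvent is bounded on $\operatorname{Re}\lambda=1$. If $(-1+i\beta-A)y=F$, then (2.3) and (5.2) give
$$\|y\|^2\le\|F\|\|y\|+C|\beta|^{-1}(\|y\|+\|F\|)^2 .$$
So the resolvent is also bounded on $\operatorname{Re}\lambda=-1$ for large $|\beta|$.

The embeddings $\operatorname{Dom}\Lambda^2\subset W$, $W\subset V$ and $H^1(\mathcal O)\subset L^2(\mathcal O)$ have singular values $O(j^{-1/3})$. Hence $A^{-1}$ belongs to the Schatten class of order $4$. Carleman's inequality [DS, §XI.9] bounds both
$$\det\nolimits_4(I-\lambda A^{-1})\quad\text{and}\quad\det\nolimits_4(I-\lambda A^{-1})\,(I-\lambda A^{-1})^{-1}$$
by $Ce^{C|\lambda|^4}$. The minimum modulus theorem for entire functions of finite order then gives radii $r_l\to\infty$ such that $\|(\lambda-A)^{-1}\|\le e^{r_l^5}$ on $|\lambda|=r_l$.

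For a fixed large $\beta_0$, apply the maximum principle to $e^{-\epsilon\cos\lambda}(\lambda-A)^{-1}$ on
$$\{|\operatorname{Re}\lambda|\le1,\ |\operatorname{Im}\lambda|\ge\beta_0,\ |\lambda|\le r_l\}.$$
On this set, $\operatorname{Re}\cos\lambda\ge\cos(1)\cosh(\operatorname{Im}\lambda)$. Letting $l\to\infty$ and then $\epsilon\to0$ shows that the resolvent is bounded on $i\mathbb R$. By (F4) the semigroup is exponentially stable, contradicting Theorem 2.

Finally, every eigenvalue $-\gamma+i\beta$ satisfies $\|(i\beta-A)^{-1}\|\ge1/\gamma$. The eigenvalues just found therefore give equality in (5.6). ∎
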